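# Products in Koszul homology and the vanishing of maps of Tor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(R,\mathfrak m,k)$ be a local ring with Koszul homology algebra $H$. Croll et al. proved, for artinian $R$, that generation of the deepest Koszul cycles by cycles with zero products forces certain maps $\operatorname{Tor}^R(\mathfrak m^s,k)\to\operatorname{Tor}^R(\mathfrak m^b,k)$ to vanish. We extend their theorem to all local rings and to inclusions of modules, and show that its numerical hypothesis is optimal. We find a range in which a hypothesis on $H$ alone suffices, and a range in which $H$ decides the vanishing. Finally, over every field we construct a Koszul algebra and a non-Koszul algebra with isomorphic bigraded Koszul homology algebras.

## Introduction

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring, $K$ the Koszul complex on a minimal generating set of $\mathfrak m$, and $H$ its homology algebra. Write $\widehat R=Q/I$ with $(Q,\mathfrak n)$ regular and $I\subseteq\mathfrak n^2$, and set $v(R)=\sup\{j\mid I\subseteq \mathfrak n^j\}$. Building on work of Levin and Avramov [LA], Croll, Dellaca, Gupta, Hoffmeier, Mukundan, Rangel Tracy, Şega, Sosa and Thompson [C] studied the following condition.

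> $\mathcal Z_{t,b,s}$: Some finite set $Z$ of cycles in $\mathfrak m^tK$ satisfies $zz'=0$ for all $z,z'\in Z$, and $\mathfrak m^sK\subseteq \sum_{z\in Z}z\cdot \mathrm Z(\mathfrak m^bK)+\partial(\mathfrak m^{s-1}K)$.

Assume that $\mathfrak m^{s+1}=0$, $v(R)\ge t+1\ge2$ and $b<s\le b+t$. Their Theorem 3.1 states that $\mathcal Z_{t,b,s}$ then forces the natural map
$$\nu_{s,b}\colon \operatorname{Tor}^R(\mathfrak m^s,k)\to\operatorname{Tor}^R(\mathfrak m^b,k)$$
to vanish. Without the artinian hypothesis, they obtain $\nu_{s,s-1}=0$ from generation by one cycle of degree one [C, Corollary 4.4]. In Section 2 we prove a theorem that contains both statements.

**Main Theorem.** *Let $R$ be any local ring with $v(R)\ge t+1\ge 2$, and let $M\subseteq N$ be $R$-modules with $\mathfrak m^tN\subseteq M$. Let $Z\subseteq H_{\ge1}$ be a set of classes that admits a trivial Massey operation. If the image of $\mathrm H(K\otimes M)\to \mathrm H(K\otimes N)$ lies in $Z\cdot \mathrm H(K\otimes N)$, then $\operatorname{Tor}^R(M,k)\to\operatorname{Tor}^R(N,k)$ is zero.*

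One would like to drop the condition on $v(R)$, and to assume only that $Z\cdot Z=0$ in $H$. Section 5 shows that neither is possible in general, even for artinian graded rings. In particular, the bound $s-b\le v(R)-1$ is optimal for every finite value of $v(R)$.

Hypotheses on $H$ alone do suffice in a range. In Section 3 we show that $Z\cdot Z=0$ is enough when $b=t$, and for graded rings when $t\le b\le 2t-1$. The counterexample in Section 5 has $b=2t$. The closest earlier result is a theorem of Myers [M, Theorem B]: a graded ring is Koszul if $H$ is Koszul for its grading by strands. This is the graded case $(t,b,s)=(1,1,2)$ of Theorem 3.1 below.

In [C, 1.3] the authors ask for a condition on Koszul homology equivalent to smallness of $R\to R/\mathfrak m^i$. Section 4 provides one for $i=2t$, when $R$ is graded with $v(R)\ge t+1$ and regularity at most $3t-2$.

For $t=1$, smallness of $R\to R/\mathfrak m^2$ is the Koszul property. The examples [C, 7.2, 7.4] show that the Hilbert series of $H$ does not detect it. Diethorn's survey [D] records that Koszul algebras are not known to be characterized by the algebra $H$. In Section 6 we prove that they are not, already in regularity two.

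## 1. Background

**1.1. Notation.** Let $n$ be the embedding dimension of $R$, and put $K^M=K\otimes_RM$ and $H_+=H_{\ge1}$. We write $H^{\ge j}$ for the image of $\mathrm H(\mathfrak m^jK)\to H$. There is a natural isomorphism $\operatorname{Tor}^R(M,k)\cong\operatorname{Tor}^K(K^M,k)$.

A *graded ring* is a standard graded commutative $k$-algebra. Local results apply to it by localization at the irrelevant ideal. The *strand* of an element of $K$ is its internal degree minus its homological degree, so $\partial$ raises strands by one. We write $H^j$ for strand $j$ of $H$. Then $H^{\ge j}=\bigoplus_{i\ge j}H^i$ and $\operatorname{reg}R=\max\{j\mid H^j\neq0\}$.

**1.2. Small and Golod maps.** The map $R\to R/\mathfrak m^s$ is *small* if it induces an injection on $\operatorname{Tor}(k,k)$. Golod homomorphisms are small [A1, 3.5]. Smallness implies $\nu_{s,1}=0$, because $\operatorname{Tor}^R_{\ge1}(R/\mathfrak m^s,k)$ maps to zero in $\operatorname{Tor}^{R/\mathfrak m^s}(k,k)$. Conversely, if $\nu_{s,b}=0$ and $b<s\le 2b$, then $R\to R/\mathfrak m^s$ is Golod by [RS, Lemma 1.2]; see the proof of [C, Corollary 3.3].

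**1.3. Massey operations.** Let $A$ be a non-negatively graded commutative DG algebra with a surjective morphism onto $k$. Let $Z$ be a set of homogeneous classes in $\mathrm H_{\ge1}(A)$. A *trivial Massey operation* on $Z$ assigns to each nonempty word $h_1\cdots h_p$ in $Z$ an element $\mu(h_1\cdots h_p)\in A$ of degree $\sum|h_i|+p-1$, so that $\mu(h)$ represents $h$ and
$$\partial\mu(h_1\cdots h_p)=\sum_{i=1}^{p-1}(-1)^{|\mu(h_1\cdots h_i)|+1}\mu(h_1\cdots h_i)\,\mu(h_{i+1}\cdots h_p).$$
Classes represented by cycles with zero products admit one: put $\mu=0$ on longer words.

Following Golod, let $F(Z)$ be the free $A$-module on symbols $e_w$, one for each word $w$, including the empty word. Put $|e_{h_1\cdots h_p}|=\sum|h_i|+p$ and
$$\partial e_{h_1\cdots h_p}=\sum_{i=1}^p\mu(h_1\cdots h_i)\,e_{h_{i+1}\cdots h_p}.$$
This is a semifree DG module, and $k\otimes_AF(Z)$ has zero differential. If $A=K$ and $Z$ is a basis of $H_+$, then $F(Z)$ resolves $k$; see [A2, Theorem 5.2.2].

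**Lemma 1.4.** *Assume $v(R)\ge t+1\ge2$.*

1. *One has $H_+=H^{\ge t}$, and every boundary in $\mathfrak m^{t+1}K$ lies in $\partial(\mathfrak m^tK)$.*
2. *If $\mathfrak m^tL=0$, then $\mathrm H(K^L)\to\operatorname{Tor}^R(L,k)$ is injective.*

*Proof.* By [C, Remark 2.6], every $e\in K_{\ge1}$ with $\partial e\in\mathfrak m^{t+1}K$ lies in $\partial K+\mathfrak m^tK$. This gives (1).

The map in (2) for the ring $R/\mathfrak m^{t+1}$ factors through the one for $R$, so we may assume $\mathfrak m^{t+1}=0$. By (1), a basis $Z$ of $H_+$ is represented by cycles in $\mathfrak m^tK$, and their products vanish. The resolution $F(Z)$ thus has $\partial e_w\in\mathfrak m^tF(Z)$ for all $w$. Hence $K^L$ is a direct summand of the complex $L\otimes_RF(Z)$. ∎

## 2. Generation by a set with a trivial Massey operation

We first record what the Main Theorem gives for powers of $\mathfrak m$, using 1.2.

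**Corollary 2.1.** *Let $R$ be a local ring and $0\le b<s\le b+v(R)-1$. Suppose that $Z\subseteq H_+$ admits a trivial Massey operation and that the image of $\mathrm H(\mathfrak m^sK)\to \mathrm H(\mathfrak m^bK)$ lies in $Z\cdot \mathrm H(\mathfrak m^bK)$. Then $\nu_{s,b}=0$. If also $s\le 2b$, then $R\to R/\mathfrak m^s$ is Golod.* ∎

Condition $\mathcal Z_{t,b,s}$ supplies such a set, since cycles of degree zero in $\mathfrak m^tK$ are boundaries and can be discarded. Thus [C, Theorem 3.1] is a special case. A cycle of odd degree has square zero, so [C, Corollary 4.4(1)] follows as well, now for a generator of any odd degree.

The Main Theorem rests on the next proposition. It plays the role that a lemma of Levin plays in [C, 4.3–4.4], but it does not need $F(Z)$ to be part of a minimal resolution of $k$.

**Proposition 2.2.** *Let $A$ be as in 1.3, let $Z$ admit a trivial Massey operation, and let $f\colon X\to Y$ be a morphism of DG $A$-modules. If the kernel of the composite $\mathrm H(X)\to \mathrm H(Y)\to\operatorname{Tor}^A(Y,k)$ lies in $Z\cdot \mathrm H(X)$, then $\operatorname{Tor}^A(f,k)$ is injective.*

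*Proof.* We may assume that $X$ and $Y$ are semifree. Put $W=\mathrm H(Y\otimes_Ak)$ and choose a $k$-linear chain map $Y\otimes_Ak\to W$ inducing the identity in homology. Let $\rho\colon X\to Y\to W$ be the resulting morphism of DG modules. Put $F=F(Z)$. The complex $W\otimes_AF$ has zero differential.

*Claim.* The map $\rho\otimes F\colon X\otimes_AF\to W\otimes_AF$ is injective in homology.

Let $x=\sum x_we_w$ be a cycle with $\rho(x_w)=0$ for all $w$, and let $p$ be the greatest length of a word occurring in $x$. If $w$ has length $p$, then $x_w$ is a cycle. By hypothesis,
$$x_w=\partial y_w+\sum_{h\in Z}(-1)^{|u_{h,w}|}u_{h,w}\,\mu(h)$$
for some $y_w\in X$ and cycles $u_{h,w}\in X$. Subtract from $x$ the boundary of $\sum_w\big(y_we_w+\sum_hu_{h,w}e_{hw}\big)$, where $w$ runs over the words of length $p$. The result involves only words of length less than $p$. It is still killed by $\rho\otimes F$, since that map kills boundaries. By induction $x$ is a boundary, which proves the claim.

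Choose a graded $k$-linear projection of $W\otimes_AF$ onto the image of $\mathrm H(X\otimes_AF)$. Its composite with $\rho\otimes F$ is a quasi-isomorphism of DG $A$-modules that factors through $f\otimes F$. Therefore $\operatorname{Tor}^A(f\otimes F,k)$ is injective. Since $X\otimes_AF$ and $Y\otimes_AF$ are semifree, this map is $\operatorname{Tor}^A(f,k)\otimes_k(k\otimes_AF)$. As $k\otimes_AF\ne0$, the proposition follows. ∎

*Proof of the Main Theorem.* Apply Proposition 2.2 to $K^N\to K^{N/M}$. By Lemma 1.4(2), the kernel in its hypothesis is the kernel of $\mathrm H(K^N)\to \mathrm H(K^{N/M})$, which is the image of $\mathrm H(K^M)$. Hence $\operatorname{Tor}^R(N,k)\to\operatorname{Tor}^R(N/M,k)$ is injective, as required. ∎

## 3. Conditions on the homology algebra

**Theorem 3.1.** *Assume $v(R)\ge t+1\ge2$ and $t\le b<s\le b+t$. Assume also that $b=t$, or that $R$ is graded and $b\le 2t-1$. Each of the following conditions implies the next.*

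1. *$H^{\ge s}\subseteq Z\cdot H^{\ge b}$ for a set $Z$ of homogeneous classes in $H_+$ with $Z\cdot Z=0$.*
2. *The map $\operatorname{Tor}^H(H^{\ge s},k)\to\operatorname{Tor}^H(H^{\ge b},k)$ is zero.*
3. *One has $\nu_{s,b}=0$ and $\mathrm P^R_k(z)=(1+z)^n\sum_{p,q}\dim_k\operatorname{Tor}^H_p(k,k)_q\,z^{p+q}$.*

By [R1, Corollary 1], $\nu_{2,1}=0$ if and only if $\operatorname{Ext}_R(k,k)$ is generated in degree one. This gives the following.

**Corollary 3.2.** *Let $R$ be any local ring. If $H^{\ge2}\subseteq Z\cdot H_+$ for a set $Z\subseteq H_+$ of homogeneous classes with $Z\cdot Z=0$, then $\operatorname{Ext}_R(k,k)$ is generated in degree one.* ∎

Thus [C, Theorem 6.1(2)] needs neither a grading, nor $\mathfrak m^3=0$, nor vanishing of products at the level of cycles.

*Proof of Theorem 3.1.* (1)⇒(2). The module $Y=H^{\ge b}/H^{\ge s}$ is killed by $H_+=H^{\ge t}$, so $Y\to\operatorname{Tor}^H(Y,k)$ is injective. Apply Proposition 2.2 with $A=H$ to the map $H^{\ge b}\to Y$.

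(2)⇒(3). We use the following fact:

$(*)$ Every boundary in $\mathfrak m^sK$ or in $\mathfrak m^{2t}K$ lies in $\partial(\mathfrak m^bK)$.

For $b=t$ this follows from Lemma 1.4(1). In the graded case it holds because $b<\min\{s,2t\}$.

We build an Eilenberg–Moore resolution, keeping track of its coefficients. Let $(G,\delta)$ be the minimal free resolution of $k$ over $H$, graded by total degree, with $\delta(hg)=(-1)^{|h|}h\delta(g)$. Let $C_p$ be a homogeneous basis of the $p$th free module $G_p$, and let $F^p$ be the free $K$-module on $C_p$. Write $\partial_0$ for the Koszul differential acting on coefficients.

For $c\in C_p$, choose a lift $\theta(c)\in F^{p-1}$ of $\delta(c)$ whose coefficients are cycles in $\mathfrak m^tK$. Put $\theta(ac)=(-1)^{|a|}a\theta(c)$ for $a\in K$. We define inductively a DG $K$-module structure on $F^{\le p}=\bigoplus_{q\le p}F^q$ with
$$\partial c\in\theta(c)+\mathfrak m^bF^{\le q-2}\qquad\text{for } c\in C_q .$$
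In particular, $\partial c$ has coefficients in $\mathfrak m^tK$.

*Claim.* Once $\partial$ is defined on $F^{\le p}$, every cycle $x\in\mathfrak m^sF^{\le p-1}$ lies in $\partial(\mathfrak m^bF^{\le p})$.

Let $x_q\in F^q$ be the top component of $x$. Then $\partial_0x_q=0$ and $\theta(x_q)=-\partial_0x_{q-1}$, so $[x_q]$ is a cycle of $H^{\ge s}G$. By (2), we have $[x_q]=\delta[y]$ for some $y\in\mathfrak m^bF^{q+1}$ with $\partial_0y=0$. The coefficients of $x_q-\theta(y)$ are boundaries in $\mathfrak m^sK$. By $(*)$, we can write $x_q-\theta(y)=\partial_0e$ with $e\in\mathfrak m^bF^q$. Then $x-\partial(y+e)\in\mathfrak m^sF^{\le q-1}$, and the claim follows by induction on $q$.

Put $\partial c=\theta(c)$ on $C_0$ and $C_1$. Now let $c\in C_{p+1}$ with $p\ge1$. The coefficients of $\theta\theta(c)$ are boundaries in $\mathfrak m^{2t}K$, so $\theta\theta(c)=\partial_0e$ with $e\in\mathfrak m^bF^{p-1}$. The cycle $\partial(\theta(c)-e)$ lies in $\mathfrak m^sF^{\le p-2}$. By the claim it equals $\partial e'$ with $e'\in\mathfrak m^bF^{\le p-1}$. Set $\partial c=\theta(c)-e-e'$.

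The spectral sequence of the filtered complex $F=\bigcup F^{\le p}$ has first page $G$, so $\mathrm H(F)=k$. Since $\partial F\subseteq\mathfrak mF$, the complex $F$ is the minimal $R$-free resolution of $k$. The claim gives $\nu_{s,b}=0$, and counting ranks gives the Poincaré series. ∎

## 4. Graded rings

In this section $R$ is graded and $v(R)\ge t+1\ge 2$.

**Theorem 4.1.** *Assume $\operatorname{reg}R\le 3t-2$. For $t\le b<s$, one has $\nu_{s,b}=0$ if and only if $\operatorname{Tor}^H(H^{\ge s},k)\to\operatorname{Tor}^H(H^{\ge b},k)$ is zero. Moreover, the following are equivalent.*

1. *$R\to R/\mathfrak m^{2t}$ is Golod.*
2. *$R\to R/\mathfrak m^{2t}$ is small.*
3. *$H^{\ge2t}=(H_+)^2$, and $H$ is Koszul when $(H_+)^2$ is placed in degree two and a bigraded complement of it in $H_+$ is placed in degree one.*

The grading in (3) makes sense because $(H_+)^3=0$. The proof uses a description of $\nu_{s,b}$ that holds in any regularity.

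**4.2. The bar construction.** For $j\ge t$, let $K_{[j]}$ be the sum of $\mathfrak m^{j+1}K$ and a homogeneous complement of the boundaries in strand $j$. This is a complex with homology $H^{\ge j}$. Thus $A=k\oplus K_{[t]}$ is a DG subalgebra of $K$, and $A\to K$ is a quasi-isomorphism.

Let $BA$ be the bar construction. It is spanned by words $[a_1|\cdots|a_p]$ in $A_+=K_{[t]}$, of degree $\sum|a_i|+p$. For a DG ideal $J\subseteq A_+$, the words with first letter in $J$ span a complex $B(J)$ that computes $\operatorname{Tor}^A(J,k)$, up to a shift. For $J=\mathfrak m^jK$ with $j>t$, this is $\operatorname{Tor}^R(\mathfrak m^j,k)$.

Homotopy transfer [Kad, GLS] gives the following data, homogeneous for all gradings of $R$.

- There are operations $m_q\colon H_+^{\otimes q}\to H_+$ of homological degree $q-2$, for $q\ge2$. Here $m_2$ is the product, and $\pm m_3(h_1,h_2,h_3)$ lies in the Massey product $\langle h_1,h_2,h_3\rangle$ whenever that is defined.
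- The span $BH$ of the words in $H_+$ is a complex. Its differential is the signed sum of all ways to apply some $m_q$ to consecutive letters.
- There are morphisms of DG coalgebras $\varphi\colon BH\to BA$ and $\psi\colon BA\to BH$ with $\psi\varphi=\mathrm{id}$. Their components on single letters induce the identity of $H_+$.

The operation $m_q$ lowers the sum of the strands by $q-2$. The components of $\varphi$ and $\psi$ on $q$ letters lower it by $q-1$. All letters lie in strands at least $t$, so none of these maps lowers the strand of the first letter of a word. Let $B^j\subseteq BH$ be the subcomplex spanned by the nonempty words with first letter in $H^{\ge j}$.

**Lemma 4.3.** *Let $t\le b<s$. Then $\nu_{s,b}=0$ if and only if $B^s\subseteq B^b$ is zero in homology. For $b=t$, these conditions are also equivalent to $\nu_{s,1}=0$.*

*Proof.* If $b>t$, the inclusion factors as
$$B^s\xrightarrow{\varphi}B(\mathfrak m^sK)\to B(\mathfrak m^bK)\xrightarrow{\psi}B^b .$$
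So it is zero in homology when $\nu_{s,b}=0$.

Clearly $\nu_{s,t}=0$ implies $\nu_{s,1}=0$. If $\nu_{s,1}=0$, then $\mathfrak m^sK\to\ker(K\to k)$ induces zero on $\operatorname{Tor}^A(-,k)$. The inclusion $A_+\to\ker(K\to k)$ is a quasi-isomorphism, so $B(\mathfrak m^sK)\to B(A_+)$ is zero in homology. As above, so is $B^s\to B^t$.

Conversely, suppose that $B^s\to B^b$ is zero in homology. Filtering by length shows that $\psi\colon B(K_{[b]})\to B^b$ is a quasi-isomorphism. Its restriction to $B(\mathfrak m^sK)$ factors through $B^s$. Hence $\mathfrak m^sK\to K_{[b]}$ induces zero on $\operatorname{Tor}^A(-,k)$. Since $K_{[b]}\subseteq\mathfrak m^bK$, we get $\nu_{s,b}=0$. ∎

*Proof of Theorem 4.1.* We use the degree count familiar from the formality of highly connected spaces. For $q\ge3$, the values of $m_q$ lie in strands at least $q(t-1)+2\ge3t-1$, so $m_q=0$. Thus $B^j$ computes $\operatorname{Tor}^H(H^{\ge j},k)$, and Lemma 4.3 gives the first assertion.

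By 1.2 and Lemma 4.3, each of (1) and (2) is equivalent to $\nu_{2t,t}=0$. Hence each is equivalent to the vanishing of $\operatorname{Tor}^H_p(H^{\ge2t},k)\to\operatorname{Tor}^H_p(H_+,k)$ for all $p$.

Suppose these maps vanish. The case $p=0$ gives $H^{\ge2t}=(H_+)^2$. Then $\operatorname{Tor}^H_{p+1}(k,k)$ embeds in $(H_+/(H_+)^2)\otimes_k\operatorname{Tor}^H_p(k,k)$ for every $p$, so $H$ is Koszul by induction. Conversely, under (3) the source of the $p$th map lies in degree $p+2$ and its target in degree $p+1$. ∎

## 5. The hypotheses cannot be dropped

**Theorem 5.1.** *Let $k$ be any field.*

1. *For each $t\ge1$ there is a graded ring with $v(R)=t+1$ and $\mathfrak m^{2t+2}=0$ that satisfies $\mathcal Z_{t+1,t,2t+1}$ and has $\nu_{2t+1,1}\ne0$. In particular, $\nu_{2t+1,t}\neq0$.*
2. *There is a graded ring with $v(R)=4$ and $\mathfrak m^{10}=0$ that satisfies $\mathcal Z_{3,6,9}$ with "$zz'=0$" weakened to "$zz'$ is a boundary", and has $\nu_{9,6}\neq0$.*

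Both examples come from one construction.

**5.2. Construction.** Let $P=k[x,y]$ and $Q=P[x_3,\dots,x_e]$. Write $f\mapsto\bar f$ for the projection $Q\to P$ that kills $x_3,\dots,x_e$. Let $S=Q/J$ be graded, with $J_{\le t}=0$ and with $J_{t+1}$ spanned by a regular sequence $f_1,\dots,f_\ell$. Suppose that $c\ge d\ge1$, that either $c\ge t+2$ or $c=d=t+1$, and that
$$P_{d+t}=\bigoplus_i\bar f_iP_{d-1},\qquad S_{c+t}=0.$$

Put $L=(x,y)^d/(x,y)^{d+t+1}$, formed in $P$. This is an $S$-module killed by $S_{>t}$. Choose a linear surjection $k[u_1,u_2]_c\to P_d$. Call the degree in $u_1,u_2$ the *weight*. Let $R$ be the quotient of $S[u_1,u_2]$ with weight components
$$R_{(0)}=S,\qquad R_{(j)}=(S/S_{>t})\otimes_kk[u_1,u_2]_j\quad(0<j<c),\qquad R_{(c)}=L,$$
and zero in higher weights.

With $s=c+t$ we have $\mathfrak m^s=P_{d+t}\subseteq L\subseteq\mathfrak m^c$, $\mathfrak m^{s+1}=0$ and $L^2=0$. Relations of positive weight have degree at least $t+2$, so $R$ agrees with the complete intersection $Q[u_1,u_2]/(f_1,\dots,f_\ell)$ in degrees at most $t+1$. Hence $v(R)=t+1$, and $V=H^t$ has a basis of classes $z_1,\dots,z_\ell\in H_1$ of weight zero, corresponding to the $f_i$.

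Let $X,Y$ be the Koszul variables of $x,y$, and let $\Omega$ be the product of the remaining Koszul variables. Write $\bar f_i=\alpha_ix+\beta_iy$. We represent $z_i$ by a cycle, also called $z_i$, congruent to $\alpha_iX+\beta_iY$ modulo $(x_3,\dots,x_e)K$. We claim that
$$\mathfrak m^sK\subseteq\sum_iz_i\cdot\mathrm Z(LK)+\partial(\mathfrak m^{s-1}K).\tag{5.2.1}$$

All variables other than $x,y$ kill $L$, so it suffices to treat $P_{d+t}\otimes\Lambda(X,Y)$.

- In homological degree zero, every element lies in $\partial(\mathfrak m^{s-1}K)$.
- In degree one, the Koszul differential over $P$ identifies the quotient by $\partial(P_{d+t-1}XY)$ with $P_{d+t+1}=\sum\bar f_iP_d$. It sends $z_ig$ to $\bar f_ig$ for $g\in P_d$.
- In degree two, the cycles $w_g=g(xY-yX)$ with $g\in P_{d-1}$ satisfy $z_iw_g=\bar f_igXY$.

This proves (5.2.1).

The part of $K$ of weight $c+2$ consists of the elements with coefficients in $L$ that involve the Koszul variables of both $u_1$ and $u_2$. Therefore $W=\{[w_g\Omega]\mid g\in P_{d-1}\}$ is the whole component of $H$ of homological degree $n-1$, strand $c$ and weight $c+2$. Multiplication maps $V\otimes W$ isomorphically onto the component of homological degree $n$, strand $s$ and weight $c+2$.

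*Proof of Theorem 5.1(1).* Take $S=k[x,y]/(x^{t+1},y^{t+1})$ and $c=d=t+1$. Then $n=4$ and $s=2t+1$. By (5.2.1), condition $\mathcal Z_{t+1,t,s}$ holds with $Z$ a homogeneous basis of $\mathrm Z(LK)$.

Choose $0\ne w\in W$. By Lemma 4.3, it suffices to show that the cycle $\xi=[z_1w|z_2]\in B^s$ is not a boundary in $BH$. Suppose $\xi=\partial\eta$, with $\eta$ of degree $8$, internal degree $3t+6$ and weight $t+3$. A word of length $p$ in $\eta$ has $p\le4$, and its strands add up to $3t-2+p$. Some letter has positive weight, hence strand at least $t+1$.

If $p=4$, then $t=1$, three letters lie in $V$, and the fourth lies in $H_1$ and has weight $t+3$. This is impossible, since weights in $K_1$ are at most $t+2$. If $p=3$, then two letters lie in $V$ and the third lies in $W$. So $\xi$ is the length-two part of $\partial\eta_3$, where $\eta_3$ is a combination of such words.

Consider the graded-commutative algebra $E=\Lambda(V)\otimes(k\ltimes W)$. Its natural map to $H$ is injective on $V\oplus W$ and on $(V\oplus W)^2$, because $z_1z_2\ne0$ and $V\otimes W$ embeds in $H$. Hence $\xi=\partial\eta_3$ holds in the bar construction of $E$. But there $\partial\xi=\pm[z_1wz_2]\ne0$, a contradiction. ∎

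For part (2) we need a monomial Massey product, in the spirit of Katthän's example [Kat].

**Lemma 5.3.** *Let $S'$ be the quotient of $k[p_i,q_i,r_i\mid i\in\mathbb Z/3]$ by the monomials*
$$f_i=p_iq_i^2r_i,\qquad g_i=q_i^2r_ip_{i+1}q_{i+1}^2 .$$
*In its Koszul homology, the classes $z_i$ of the $f_i$ have zero products, and no element of $\langle z_1,z_2,z_3\rangle$ is a sum of products of classes of positive degree.*

*Proof.* We compute in the Taylor DG algebra tensored with $k$; see [Kat]. It has a basis $e_I$ indexed by sets of generators. The differential is the signed sum of the deletions that preserve the least common multiple. The product $e_Ie_{I'}$ is $\pm e_{I\cup I'}$ if the two least common multiples are coprime, and zero otherwise.

Arrange $f_1,g_1,f_2,g_2,f_3,g_3$ around a hexagon. A generator can be deleted from $I$ exactly when both its neighbours lie in $I$. Thus $e_{f_i}e_{f_{i+1}}=\pm\partial e_{f_i,g_i,f_{i+1}}$. So the products vanish, and the Massey product contains the class of a cycle
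$$\tau=\pm e_{f_1,g_1,f_2,f_3}\pm e_{f_1,f_2,g_2,f_3}.$$

Let $\Delta$ be the simplicial complex of sets of pairwise nonadjacent vertices of the hexagon. Taking complements identifies the component of multidegree $f_1f_2f_3$ with the augmented cochain complex of $\Delta$. The cochain $\tau$ is supported on the edges $\{g_2,g_3\}$ and $\{g_1,g_3\}$. It is nonzero on the closed path $g_2,g_3,f_2,f_1,g_2$, so $[\tau]\ne0$.

A least common multiple of generators that is divisible by $p_i$ or $r_i$ is divisible by $q_i$. So in a nontrivial factorization of $f_1f_2f_3$ into two coprime such multiples, one factor is some $f_if_{i+1}$. The component of that multidegree has basis $e_{f_i,f_{i+1}},e_{f_i,g_i,f_{i+1}}$ and is acyclic. Hence all products of positive-degree classes vanish in the multidegree of $\tau$. The indeterminacy of the Massey product consists of sums of such products, so the lemma follows. ∎

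*Proof of Theorem 5.1(2).* Take $S=S'/S'_{\ge9}$, $t=3$, $d=2$ and $c=6$. Send $p_1,q_1,r_1,p_2,r_2$ to $x$ and the other four variables to $y$. The $f_i$ go to $x^4,x^2y^2,y^4$, so 5.2 applies after a linear change of variables. By (5.2.1) and Lemma 5.3, the set $\{z_1,z_2,z_3\}$ satisfies the weakened condition.

The map on Koszul homology induced by $S'\to S$ is bijective in strands at most $7$. It is injective in strand $8$, where $[\tau]$ lies. The weight zero part of $H$ is the Koszul homology of $S$. Therefore
$$m_3(z_1,z_2,z_3)\notin (H_+)^2.\tag{5.3.1}$$

Choose $0\neq w\in W$. The word $\xi=[z_1w|z_2|z_3]$ is a cycle of $B^9$. By Lemma 4.3, it suffices to show that it is not a boundary in $B^6=H^{\ge6}\otimes BH$. Since $H^{\ge10}=0$, the differential of $B^6$ is
$$\partial(h\otimes\gamma)=\pm h\otimes\partial\gamma+\sum_i\pm z_ih\otimes\theta_i\gamma .$$
Here $\theta_i$ deletes a first letter $z_i$. It kills the empty word and the words that begin with another $z_j$ or with a letter in $H^{\ge4}$.

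By the last paragraph of 5.2, the subspace $kw\oplus Vw$ of $H^{\ge6}$ has a complement stable under multiplication by $V$. So if $\xi$ is a boundary, then
$$\xi=\partial\Big(w\otimes\gamma+\sum_iz_iw\otimes\gamma_i\Big),$$
with $\gamma$ of degree $6$ and internal degree $12$. This forces $\partial\gamma=0$. Modulo boundaries, it also forces $\theta_1\gamma=\pm[z_2|z_3]$ and $\theta_2\gamma=\theta_3\gamma=0$.

No $m_q$ has a nonzero value in $V$, so boundaries have no component in $V^{\otimes2}$. Hence the component of $\gamma$ in $V^{\otimes3}$ is $\pm[z_1|z_2|z_3]$. For degree reasons, all other words in $\gamma$ have length at most two. The length-one part of $\partial\gamma=0$ now contradicts (5.3.1). ∎

## 6. Koszul homology does not detect Koszulness

**Theorem 6.1.** *Over every field $k$ there are graded rings $R$ and $R'$ such that $R$ is Koszul, $R'$ is not, and their Koszul homology algebras are isomorphic as bigraded $k$-algebras. They can be chosen both artinian, or both of regularity two.*

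In particular, for $t=1$ no criterion in terms of $H$ extends Theorem 4.1 to regularity $3t-1$.

One-parameter families in which Koszulness fails for special values go back to Roos [R2]. We construct such a family whose Koszul homology is constant. Below, $K^L$ is the Koszul complex of $L$ on the variables of $S$.

**Lemma 6.2.** *Let $S$ be a complete intersection of quadrics. Let $\Lambda\subseteq K^S$ be the exterior algebra on homogeneous cycles $z_i$ representing a basis of $\mathrm H_1(K^S)$. Let $L=L_0\oplus L_1$ be a finite graded $S$-module generated by $L_0$. Assume that for each $u\in L_0$ and each $i$ there is $c\in K^L$ with $\partial c=z_iu$ and $\Lambda_+c\subseteq\partial K^L$. Then the bigraded Koszul homology algebra of $R=S\ltimes L(-1)$ is determined by the bigraded $\Lambda$-module $\mathrm H(K^L)$.*

*Proof.* Let $\{u_j\}$ be a basis of $L_0=\mathrm H_0(K^L)$, and let $E$ be the exterior algebra on the corresponding Koszul variables $U_j$. By [T], the inclusion $\Lambda\to K^S$ is a quasi-isomorphism. So the DG subalgebra $C=(\Lambda\ltimes K^L)\otimes E$ of $K^R$ has the same homology as $K^R$.

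For $\omega\in E$ we have $\partial\omega=\sum_ju_j\,\iota_j\omega$, where $\iota_j=\partial/\partial U_j$. Let $\delta\colon E\to \mathrm H_0(K^L)\otimes E$ be the induced map. It is injective on $E_+$. On $K^L\otimes E$ the differential is $\partial\otimes1$, because $L^2=0$.

Choose homogeneous $c_{ij}$ as in the hypothesis, with $\partial c_{ij}=z_iu_j$. Define a linear map $\sigma\colon\Lambda_+\otimes E\to C$ by
$$\sigma(z_i\omega)=z_i\omega+\sum_jc_{ij}\,\iota_j\omega,\qquad\sigma(a\omega)=a\omega\quad\text{for }a\in\Lambda_{\ge2}.$$
Its values are cycles, since $\Lambda_{\ge2}$ kills $K^L$. As a complex, $C$ is the direct sum of the image of $\sigma$ and the subcomplex $E\oplus(K^L\otimes E)$. The latter has homology $k\oplus(\mathrm H(K^L)\otimes E)/\delta E$.

The hypothesis on the $c_{ij}$ makes $\sigma$ multiplicative modulo boundaries. The ideal $K^L\otimes E$ has square zero, and $\sigma(a\omega)$ acts on it as $a\omega$ does. Hence
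$$\mathrm H(K^R)\cong\big(k\oplus(\Lambda_+\otimes E)\big)\ltimes\big((\mathrm H(K^L)(-1)\otimes E)/\delta E\big).\qquad∎$$

**6.3. The family.** Let $S$ be one of the rings
$$k[x_1,\dots,x_{12}]/(x_1^2,\dots,x_{12}^2),\qquad k[x_1,\dots,x_{12}]/(x_1^2+\dots+x_{12}^2).$$
Let $T_a$ be the Koszul variables and put $\zeta_a=x_aT_a$. As generators of $\Lambda$ we take the $\zeta_a$ in the first case, and $\sum\zeta_a$ in the second.

Write the word $1,2,1,3,1,2,1,3,4$ twice, and replace each letter $i$ by the block $3i-2,\,3i-1,\,3i$. This gives a sequence $a_1,\dots,a_{54}$, which we index by $\mathbb Z/54$. It has three properties.

- (i) $a_{j+27}=a_j$ for all $j$.
- (ii) Any five consecutive terms are distinct.
- (iii) Let $J_0\subseteq\{1,\dots,12\}$ and define $J_j=J_{j-1}\triangle\{a_j\}$, the symmetric difference. Then $J_{54}=J_0$ and $\max_j|J_j|-\min_j|J_j|\ge4$.

Only the last inequality needs comment. The prefixes of the doubled word realize all sixteen parity patterns of its four letters. So the $J_j$ include the symmetric difference of $J_0$ with every union of blocks. Each of the four blocks changes the cardinality by an odd number, and these changes add.

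Let $k'=k$ if $k\ne\mathbb F_2$, and $k'=\mathbb F_4$ otherwise. For $\lambda\in k'\smallsetminus\{0\}$, put $\lambda_{54}=\lambda$ and $\lambda_j=1$ for all other $j$. Let $L_\lambda$ be the $k'$-vector space with basis $e_j$, $j\in\mathbb Z/54$, where $e_j$ has degree $0$ for even $j$ and degree $1$ for odd $j$. For even $j$ set
$$x_{a_j}e_j=\lambda_je_{j-1},\qquad x_{a_{j+1}}e_j=e_{j+1}.$$
All other products of a variable with a basis element are zero. This defines an $S$-module generated in degree zero. Put $R_\lambda=S\ltimes L_\lambda(-1)$.

**Lemma 6.4.** *The bigraded Koszul homology algebra of $R_\lambda$ is independent of $\lambda$, up to isomorphism.*

*Proof.* Form a graph on the $k'$-basis $\{e_jT_J\}$ of $K^{L_\lambda}$ by joining $e_{j-1}T_J$ to $e_jT_{J\triangle\{a_j\}}$ with an edge labelled $a_j$. By (iii), this graph is a disjoint union of $54$-gons. Call a vertex even or odd according to the parity of $j$.

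Consider an edge with label $a$ and even end $e_jT_J$. If $a\in J$, the edge corresponds to a nonzero matrix entry of $\partial$, and we call it a $\partial$-edge. If $a\notin J$, it corresponds to a nonzero entry of multiplication by $\zeta_a$, and we call it a $\zeta$-edge. These are all the nonzero entries of $\partial$ and of the $\zeta_a$, and they all go from even to odd vertices.

We first check the hypothesis of Lemma 6.2. Start at $v_0=e_j$ with $j$ even, and follow its polygon in either direction through $v_1,\dots,v_5$. By (ii), the edges have types $\zeta,\partial,\zeta,\partial,\zeta$. So, up to nonzero scalars, $\partial v_2=v_1$ and $\partial v_4=v_3$, while $\zeta_av_2\in k'v_3$ for all $a$. Every nonzero $\zeta_ae_j$ is a multiple of such a $v_1$. The hypothesis follows by linearity.

It remains to compare the $\Lambda$-modules $\mathrm H(K^{L_\lambda})$. The internal degree of $e_jT_J$ is $|J|$ or $|J|+1$. A $\partial$-edge preserves it, and a $\zeta$-edge raises it by two from the even end to the odd end. If only two internal degrees occurred on a polygon, then $|J|$ would vary by at most three, contradicting (iii). So each polygon contains vertices of degrees $d-2$, $d$ and $d+2$ for some $d$.

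On each polygon, take a shortest path from degree $d-2$ to degree $d+2$. Its first and last edges are $\zeta$-edges. Its interior is a path of $\partial$-edges that starts at an odd vertex and ends at an even one. On the span of these interior vertices, $\partial$ is given by an invertible triangular matrix from the even to the odd ones. Hence the odd end of the first edge is a boundary. Mark that edge.

Removing the marked edges leaves a forest. So, for any $\lambda$ and $\lambda'$, a rescaling of the basis gives a bijection $\phi\colon K^{L_\lambda}\to K^{L_{\lambda'}}$ that matches the entries on all unmarked edges. Then $\phi$ commutes with $\partial$, and each $\phi\zeta_a-\zeta_a\phi$ takes values in the boundaries. Thus $\mathrm H(\phi)$ is an isomorphism of bigraded $\Lambda$-modules. Apply Lemma 6.2. ∎

**Lemma 6.5.** *There is $\varepsilon\in\{\pm1\}$ such that $R_\lambda$ is Koszul if and only if $\lambda\ne\varepsilon$.*

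*Proof.* Write $L=L_\lambda$. Gulliksen's formula for trivial extensions [G], in graded form, reads
$$\mathrm P^{R_\lambda}_k(z,w)=\frac{\mathrm P^S_k(z,w)}{1-zw\,\mathrm P^S_{L}(z,w)},$$
where $w$ records internal degree. Since $S$ is Koszul, $R_\lambda$ is Koszul if and only if $L$ has a linear resolution over $S$.

Tate's resolution [T] of $k$ over $S$ is $S\otimes D$. Here $D$ is the exterior algebra on the $T_a$, tensored with one divided power variable for each defining quadric. The differential is $\sum x_a\otimes\gamma_a$, where
$$\gamma_a=\partial/\partial T_a+T_a\,\partial/\partial Y_{(a)}$$
and $Y_{(a)}$ is the variable of the quadric that involves $x_a$. Distinct $\gamma_a$ anticommute, and $\gamma_a^2=\partial/\partial Y_{(a)}$.

The module $L$ has a linear resolution if and only if $\sum x_a\otimes\gamma_a\colon L_0\otimes D\to L_1\otimes D$ is surjective. Equivalently, the graded $k'$-dual of this map is injective.

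The dual of $k'\otimes D$ is free over a polynomial ring, and the transposes of the $\gamma_a^2$ are multiplications by its variables. Inverting these variables does not affect injectivity. It makes the transposes of the $\gamma_a$, which we still call $\gamma_a$, invertible. The kernel then consists of the tuples $(y_j)_{j\text{ odd}}$ with
$$y_{j+1}=-\lambda_j\,\gamma_{a_{j+1}}^{-1}\gamma_{a_j}\,y_{j-1}\qquad\text{for all even }j .$$

Such a tuple is determined by $y_1$, subject only to
$$y_1=-\lambda\Gamma y_1,\qquad \Gamma=(\gamma_{a_{55}}^{-1}\gamma_{a_{54}})\cdots(\gamma_{a_3}^{-1}\gamma_{a_2}).$$
By (i), and since $27$ is odd, each $\gamma_a$ has total exponent zero in $\Gamma$. Hence $\Gamma=\pm1$. The kernel is nonzero exactly when $\lambda=-\Gamma$. ∎

*Proof of Theorem 6.1.* Since $k'$ has more than two elements, we can choose $\lambda\in k'\smallsetminus\{0,\varepsilon\}$. Take $R=R_\lambda$ and $R'=R_\varepsilon$, and apply Lemmas 6.4 and 6.5. For the first choice of $S$, these rings are artinian. For the second, the formula in the proof of Lemma 6.2 shows that they have regularity two. ∎

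**Remark 6.6.** Two questions are not settled here: whether Theorem 3.1 holds for non-graded rings when $t<b<2t$, and whether the rings in Theorem 6.1 can be chosen with $\mathfrak m^3=0$.
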